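# SHARP UNIQUENESS CONDITIONS FOR THE HJB EQUATION OF SYSTEMS DRIVEN BY NORMAL MARTINGALES

Claude

*Autonomous unpublished manuscript*

We study the Hamilton–Jacobi–Bellman (HJB) equation of a system whose driving normal martingale has a controlled jump size. Buckdahn, Ma and Rainer proved that the value function is its unique viscosity solution when the coefficients are Lipschitz and the nonzero jump sizes are bounded and bounded away from zero. We prove this for an arbitrary set of jump sizes, in all dimensions, under an integral condition on the modulus of continuity $\omega$ of the coefficients. We then show that the condition is optimal. For a compact set of jump sizes and state dimension at least two, uniqueness holds for all data if and only if $\int_0 dr/\omega(r)=\infty$ when the size zero is not available, and if and only if $\int_0 r\,dr/\omega(r)^2=\infty$ when it is. Beyond these thresholds we construct distinct bounded continuous solutions.

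*AMS subject classifications.* Primary 93E20, 49L25; secondary 60G44, 35K65.

*Key words and phrases.* Normal martingales, structure equation, HJB equation, viscosity solution, comparison principle, Osgood condition.

**1. Introduction.** This paper concerns the minimization of $E[g(Y_T)]$ for the system

$$Y_s=y+\int_t^s b(Y_r,\pi_r,u_r)\,dr+\int_t^s\sigma(Y_{r-},\pi_r,u_r)\,dX_r \tag{1.1}$$

in $\mathbb R^m$, where the $d$-dimensional martingale $X$ solves the *structure equation* (see Émery [8])

$$d[X^i]_s=ds+u^i_s\,dX^i_s,\qquad d[X^i,X^j]_s=0\quad(i\ne j). \tag{1.2}$$

The control $u$, with values in a set $U\subset\mathbb R^d$, prescribes the jumps of $X$. The coordinate $X^i$ moves like a Brownian motion while $u^i=0$, and otherwise it jumps by $u^i$ at rate $(u^i)^{-2}$. The HJB equation therefore mixes second derivatives with difference quotients.

The problem was introduced by Buckdahn, Ma and Rainer [3]. For Lipschitz coefficients and compact $U$ they showed that the value function is a viscosity solution. Their uniqueness theorem [3, Theorem 6.2], written for $d=1$, needs the further hypothesis (H3) that $0$ is not an accumulation point of $U$. This excludes, for instance, $U=[0,1]$.

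The usual theory of nonlocal equations (see Barles and Imbert [1]) splits off the small jumps as an error term. Accordingly, the uniqueness results of Neufeld and Nutz [12] and Kühn [11, Section 4] assume that $\int_{|z|\le r}|z|^2\nu(dz)\to0$ as $r\to0$, uniformly over the Lévy measures $\nu$ involved. For the measures $u^{-2}\delta_u$ this is exactly (H3). The closest recent work is that of Della Corte, Fuchs, Kraaij and Nendel [6, 7], who treat differential and difference operators together by couplings. For Lipschitz coefficients, the removal of (H3) is within the scope of that method. However, their condition on the growth of the squared distance forces $\sigma$ to be Lipschitz when the coupling is synchronous. For diffusions with Hölder coefficients, Reddy and Borkar [15] study the selection of a unique Feller solution under additional structural assumptions.

Our aim is to determine when uniqueness holds. Put

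$$u_*\triangleq\inf\{|u^i|:u\in U,\ 1\le i\le d\},$$

and suppose that $b$ and $\sigma$ have a concave modulus of continuity $\omega$ in the state. The decisive condition is

$$\int_0^1\frac{dr}{\omega(r)}=\infty\ \text{ if }u_*>0,\qquad\qquad\int_0^1\frac{r\,dr}{\omega(r)^2}=\infty\ \text{ if }u_*=0. \tag{1.3}$$

For $\omega(r)=r\log^\gamma(1/r)$ it reads $\gamma\le1$ and $\gamma\le1/2$, respectively. Under (1.3) we prove the comparison principle and identify the value function as the unique viscosity solution. The set $U$ may be unbounded and may accumulate at zero, and the coefficients need only be measurable in the control. Conversely, if (1.3) fails, $U$ is compact and $m\ge2$, we construct an equation with $b=0$ that has two bounded continuous solutions.

The two integrals in (1.3) are those of Osgood and of Watanabe and Yamada [16] for the uniqueness of trajectories. Their necessity here does not follow from the examples in which trajectories branch at one point, since such branching typically produces discontinuous solutions. For $u_*>0$ we adapt the Cantor set example of Crandall and Lions [5] for transport equations. For $u_*=0$ we construct a planar diffusion that crosses a Cantor family of barriers through their corners.

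Section 2 fixes the assumptions and constructs a Lyapunov function. Section 3 sets up the control problem. In Section 4 we enclose the value function between a subsolution and a supersolution. Section 5 contains the comparison principle and the main theorems, and the counterexamples are built in the Appendix.

**2. Preliminaries.** Let $T>0$ and $Q=[0,T]\times\mathbb R^m$. Let $\Pi\subset\mathbb R^l$ and $U\subset\mathbb R^d$ be nonempty Borel sets, and write $a=(\pi,u)\in A\triangleq\Pi\times U$. The supremum norm is denoted by $\|\cdot\|$, and $\mathcal T$ is the set of bounded functions $\varphi$ on $Q$ for which $\partial_t\varphi$, $\nabla\varphi$ and $D^2\varphi$ are bounded and uniformly continuous.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. It is subadditive, and $\omega(r)/r$ is nonincreasing. We fix two moduli $\omega_b,\omega_\sigma$, denote the columns of $\sigma$ by $\sigma^i$, and use the following assumptions.

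(A1) The functions $b:\mathbb R^m\times A\to\mathbb R^m$ and $\sigma:\mathbb R^m\times A\to\mathbb R^{m\times d}$ are Borel, $b(0,\cdot)$ and $\sigma(0,\cdot)$ are bounded, and
$$|b(y,a)-b(y',a)|\le\omega_b(|y-y'|),\qquad|\sigma^i(y,a)-\sigma^i(y',a)|\le\omega_\sigma(|y-y'|).$$
The function $g$ is bounded and continuous.

(A2) $\int_0^1dr/\rho(r)=\infty$, where
$$\rho(r)\triangleq\begin{cases}\omega_b(r)+\omega_\sigma(r),&u_*>0,\\ \omega_b(r)+\omega_\sigma(r)^2/r,&u_*=0.\end{cases}$$

Under (A1), $b$ and $\sigma$ have linear growth, uniformly in $a$. Lipschitz coefficients satisfy (A2) for every $U$. If $\omega_b=\omega_\sigma=\omega$, then (A2) is equivalent to (1.3), because $\omega(r)\ge\omega(1)r$ on $[0,1]$.

2.1. *The difference operators.* For $u\in\mathbb R$, a vector $\xi$, and a function $\varphi$ with a second-order Taylor expansion at $y$, set

$$\Delta_{u,\xi}\varphi(y)\triangleq\begin{cases}u^{-2}\big(\varphi(y+u\xi)-\varphi(y)-u\nabla\varphi(y)\cdot\xi\big),&u\ne0,\\ \tfrac12\langle D^2\varphi(y)\xi,\xi\rangle,&u=0.\end{cases}$$

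The generator associated with $a\in A$ is

$$\mathscr L_a\varphi(y)\triangleq b(y,a)\cdot\nabla\varphi(y)+\sum_{i=1}^d\Delta_{u^i,\sigma^i(y,a)}\varphi(y).$$

LEMMA 2.1. (i) *If $\varphi$ has a global maximum at $y$, then $\Delta_{u,\xi}\varphi(y)\le0$.*

(ii) *If $F$ is concave and $C^2$, then $\Delta_{u,\xi}(F\circ\varphi)\le F'(\varphi)\Delta_{u,\xi}\varphi$.*

(iii) *For $\varphi\in C^2$ we have $|\Delta_{u,\xi}\varphi|\le\frac12\|D^2\varphi\||\xi|^2$. Moreover, $\Delta_{u,\xi}|\cdot|^2=|\xi|^2$.*

(iv) *Under* (A1), *for $\varphi\in\mathcal T$ the functions $\mathscr L_a\varphi$, $a\in A$, are equicontinuous on bounded subsets of $Q$.*

PROOF. Parts (i) and (ii) follow from the definition, and (iii) follows from
$$\Delta_{u,\xi}\varphi(y)=\int_0^1(1-\theta)\langle D^2\varphi(y+\theta u\xi)\xi,\xi\rangle\,d\theta.$$
This formula also gives equicontinuity in $(t,y,\xi)$ for $|u|\le R$. For $|u|>R$ we have $|\Delta_{u,\xi}\varphi|\le2\|\varphi\|R^{-2}+\|\nabla\varphi\||\xi|R^{-1}$. This proves (iv). □

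2.2. *A Lyapunov function.* The next lemma is the only place where (A2) enters. Its construction is of Osgood type; compare [9, 16]. For $0<\eta<1$ write $r_\eta(z)=(\eta^2+|z|^2)^{1/2}$.

LEMMA 2.2. *Assume* (A2). *There are functions $\Theta_\eta\in C^2(\mathbb R^m)$, $0<\eta<1$, each nonnegative and constant outside a ball, such that:*

(i) *$\Theta_\eta(0)=0$, and $\inf_{|z|\ge r}\Theta_\eta(z)\to\infty$ as $\eta\to0$, for every $r>0$;*

(ii) *if $u\in U$, $|\beta|\le2\omega_b(r_\eta(z))$ and $|\xi^i|\le2\omega_\sigma(r_\eta(z))$ for all $i$, then*
$$\beta\cdot\nabla\Theta_\eta(z)+\sum_i\Delta_{u^i,\xi^i}\Theta_\eta(z)\le1.$$

PROOF. Let $p=1$ if $u_*>0$ and $p=2$ if $u_*=0$, and put $N=r_\eta^p$. Take $u,\beta,\xi^i$ as in (ii), and write $r=r_\eta(z)$. If $p=1$, then $N$ is 1-Lipschitz, so $\Delta_{u^i,\xi^i}N\le2|\xi^i|/u_*$. If $p=2$, then $|\nabla N|\le2r$ and $\Delta_{u^i,\xi^i}N=|\xi^i|^2$. In both cases
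$$\beta\cdot\nabla N+\sum_i\Delta_{u^i,\xi^i}N\le k(N),\qquad k(r^p)\triangleq Cr^{p-1}\rho(r),$$
where $C$ depends only on $d$ and $u_*$. The function $k$ is continuous and nondecreasing, and $\int_0dq/k(q)=\infty$ by (A2).

The average $\bar k(q)=\int_1^2k(\theta q)\,d\theta$ is nondecreasing and $C^1$ on $(0,\infty)$, and $k(q)\le\bar k(q)\le k(2q)$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
$$F(q)=\int_{\eta^p}^q\frac{\chi(s)}{\bar k(s)}\,ds,\qquad\Theta_\eta=F\circ N.$$
Then $F$ is concave and $C^2$, with $0\le F'\le1/k$. Lemma 2.1(ii) gives (ii), and the divergence of $\int_0dq/\bar k(q)$ gives (i). □

**3. The stochastic control problem.** The process $u$ does not determine the law of a solution of (1.2), as shown in [3, Appendix]. We therefore allow every solution, on every probability space.

DEFINITION 3.1. A *control at time $t$* consists of a filtered probability space satisfying the usual hypotheses, a predictable $A$-valued process $a=(\pi,u)$ with $u$ bounded, and a square-integrable martingale $X$ that solves (1.2) on $[t,T]$. The bound on $u$ may depend on the control.

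We recall Itô's formula in this setting. Let $dZ=\beta\,ds+\sum_i\xi^i\,dX^i$, with locally bounded predictable coefficients, and let $\varphi\in C^{1,2}$. Then

$$\varphi(s,Z_s)-\int_t^s\Big(\partial_t\varphi+\beta_r\cdot\nabla\varphi+\sum_i\Delta_{u^i_r,\xi^i_r}\varphi\Big)(r,Z_{r-})\,dr \tag{3.1}$$

is a local martingale. This is the computation of [3, Propositions 2.3 and 3.3], which uses only the following consequences of (1.2). The jumps of $X^i$ equal $u^i$. Distinct coordinates never jump together and have orthogonal continuous parts. The continuous part of $X^i$ has bracket $\int\mathbf 1_{\{u^i=0\}}ds$, and $\sum(\Delta X^i)^2$ has compensator $\int\mathbf 1_{\{u^i\ne0\}}ds$.

PROPOSITION 3.2. *Assume* (A1) *and* (A2). *For every control at time $t$, equation* (1.1) *has a unique solution $Y^y$. Uniformly over all controls,*
$$E\sup_{t\le r\le s}|Y^y_r-y|^2\le C(1+|y|^2)(s-t), \tag{3.2}$$
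*and $\sup_s|Y^y_s-Y^{y'}_s|\to0$ in probability as $|y-y'|\to0$.*

PROOF. Let $Y,Y'$ start from $y,y'$ and solve equations of the form (1.1) with the same control. Suppose that the drifts and the columns of the noise coefficients in both equations are uniformly within $\frac12\min(\omega_b(\eta),\omega_\sigma(\eta))$ of those of (1.1). Then the coefficients of $Z=Y-Y'$ satisfy the hypotheses of Lemma 2.2(ii). By (3.1), $\Theta_\eta(Z_s)+T-s$ is a nonnegative supermartingale. Hence
$$P\Big(\sup_s|Z_s|>r\Big)\le\frac{\Theta_\eta(y-y')+T}{\inf_{|z|\ge r}\Theta_\eta(z)}. \tag{3.3}$$
This gives uniqueness and the last assertion.

Mollifying $b$ and $\sigma$ in $y$ gives Lipschitz coefficients that converge uniformly to $b$ and $\sigma$. By (3.3), the corresponding solutions are Cauchy for uniform convergence in probability, and their limit solves (1.1). Finally, (3.2) follows from Doob's and Gronwall's inequalities, since $d\langle X^i,X^j\rangle=\delta_{ij}\,ds$. □

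The *value function* is
$$V(t,y)\triangleq\inf E[g(Y_T^y)],$$
where the infimum runs over all controls at time $t$.

We also need a small class of controls. Take the Wiener–Poisson space of [3]. It carries a $d$-dimensional Brownian motion $B$ and an independent Poisson random measure $\mu$, whose Lévy measure $\nu$ has an atomless part of infinite mass. For $u\in U$ choose disjoint Borel sets $E^i$ with $\nu(E^i)=(u^i)^{-2}$ whenever $u^i\ne0$. Put $X^{u,i}=B^i$ if $u^i=0$, and $X^{u,i}_s=u^i\tilde\mu([0,s]\times E^i)$ otherwise, where $\tilde\mu$ is the compensated measure. The Lévy process $X^u$ solves (1.2) with constant $u$.

A control is *simple* if there is a partition $t=t_0<\dots<t_n=T$ with the following property. On $(t_j,t_{j+1}]$, the process $a$ equals a finitely valued random variable determined by the noise on $(t,t_j]$, and $dX=dX^u$ for the selected value $u$. Let $V^{\rm s}$ be the infimum of the cost over simple controls. Then $V\le V^{\rm s}$, and the value function of [3] lies between the two.

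**4. The HJB equation.** The equation is

$$-\partial_tv-\inf_{a\in A}\mathscr L_av=0\ \text{ on }[0,T)\times\mathbb R^m,\qquad v(T,\cdot)=g. \tag{4.1}$$

DEFINITION 4.1. A bounded upper (resp. lower) semicontinuous function $v$ on $Q$ is a *subsolution* (resp. *supersolution*) if
$$\partial_t\varphi(t,y)+\inf_a\mathscr L_a\varphi(t,y)\ge0\quad(\text{resp. }\le0) \tag{4.2}$$
whenever $\varphi\in\mathcal T$, $t<T$, and $v-\varphi$ has a global maximum (resp. minimum) at $(t,y)$. A *viscosity solution* of (4.1) is a bounded continuous function that has both properties and equals $g$ at time $T$.

In the setting of [3] this agrees with the definition used there. Indeed, [3, Lemma 5.1] reduces that definition to global extrema, and for bounded $U$ a test function can be cut off far from $y$ without changing $\mathscr L_a\varphi(t,y)$.

The following lemma treats all jump sizes at once.

LEMMA 4.2. *Assume* (A1). *Let $\psi$ be bounded and uniformly continuous on $Q$, with a second-order Taylor expansion at $z_0=(t_0,y_0)$, where $t_0<T$. If $v$ is a subsolution (resp. supersolution) and $v-\psi$ has a global maximum (resp. minimum) at $z_0$, then* (4.2) *holds for $\psi$ at $z_0$.*

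PROOF. We treat subsolutions; the other case is symmetric. Let $P$ be the Taylor polynomial and let $\varepsilon>0$. Choose $r$ such that $|\psi-P|\le\varepsilon|z-z_0|^2$ for $|z-z_0|\le2r$. Choose $\tilde\psi\in\mathcal T$ with $\psi\le\tilde\psi\le\psi+\varepsilon r^2$. Let $0\le\chi\le1$ be smooth, equal to $1$ for $|z-z_0|\le r$ and to $0$ for $|z-z_0|\ge2r$. Then
$$\varphi=\chi\,(P+\varepsilon|z-z_0|^2)+(1-\chi)\tilde\psi$$
belongs to $\mathcal T$, and $0\le\varphi-\psi\le2\varepsilon|z-z_0|^2$ on $Q$.

Thus $v-\varphi$ has a global maximum at $z_0$. At that point the first derivatives of $\varphi$ and $\psi$ agree, and $\Delta_{u,\xi}\varphi\le\Delta_{u,\xi}\psi+2\varepsilon|\xi|^2$ for every $u\in\mathbb R$. Apply (4.2) to $\varphi$ and let $\varepsilon\to0$. □

We now bound the value function from both sides. The upper bound uses Nisio's construction [13].

PROPOSITION 4.3. *Assume* (A1) *and* (A2). *There is a subsolution $\bar v$ with $\bar v(T,\cdot)\le g$ and $V^{\rm s}\le\bar v$.*

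PROOF. For $a\in A$, let $P^a_h$ be the Markov semigroup of (1.1) with constant control $a$ and $X=X^u$. For $f\in C_b(\mathbb R^m)$, Proposition 3.2 shows that the functions $P_h^af$, $a\in A$, are locally equicontinuous. Hence $S_hf\triangleq\inf_aP^a_hf$ belongs to $C_b(\mathbb R^m)$. Put
$$v^+(t,\cdot)=\inf\{S_{h_1}\cdots S_{h_n}g:\ n\ge1,\ h_j\ge0,\ h_1+\dots+h_n=T-t\},$$
and let $\bar v$ be the upper semicontinuous envelope of $v^+$ on $Q$. Since $v^+(t,\cdot)\le P^a_{T-t}g$, (3.2) gives $\bar v(T,\cdot)\le g$.

Given $f,h,\varepsilon$ and $R$, compactness provides a finitely valued Borel map $\alpha:\mathbb R^m\to A$ with $P_h^{\alpha(y)}f(y)\le S_hf(y)+\varepsilon$ for $|y|\le R$. Using such maps as feedbacks on successive intervals, we obtain a simple control whose cost is at most
$$S_{h_1}\cdots S_{h_n}g(y)+n\varepsilon+2n\|g\|\,P\Big(\sup_s|Y_s|>R\Big).$$
By (3.2), it follows that $V^{\rm s}\le v^+\le\bar v$.

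Next, $S_hS_{h'}\le S_{h+h'}$, so the family of continuous functions defining $v^+(t+h,\cdot)$ is directed downward. It therefore contains a sequence $f_n$ decreasing to $v^+(t+h,\cdot)$. From $v^+(t,\cdot)\le P^a_hf_n$ we get
$$v^+(t,\cdot)\le P^a_hv^+(t+h,\cdot). \tag{4.3}$$

Let $\varphi\in\mathcal T$ satisfy $\varphi\ge\bar v$, with equality at $(t,y)$, $t<T$. Apply (4.3) along points $(t_n,y_n)\to(t,y)$ at which $v^+$ tends to $\bar v(t,y)$. This gives $\varphi(t,y)\le P^a_h[\varphi(t+h,\cdot)](y)$ for $h<T-t$. Using (3.1), dividing by $h$ and letting $h\to0$, we obtain $(\partial_t+\mathscr L_a)\varphi(t,y)\ge0$ for every $a$. □

The lower bound uses the stochastic Perron method of Bayraktar and Sîrbu [2].

PROPOSITION 4.4. *Assume* (A1) *and* (A2). *There is a supersolution $\underline v$ with $\underline v(T,\cdot)\ge g$ and $\underline v\le V$.*

PROOF. Let $\mathcal S$ be the set of $w\in C_b(Q)$ such that $w(T,\cdot)\le g$ and $w(s,Y_s)$ is a submartingale for every initial condition and every control. This set contains the constant $-\|g\|$ and is stable under finite maxima. The function $\underline v=\sup_{w\in\mathcal S}w$ is lower semicontinuous, and $-\|g\|\le\underline v\le V$.

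Let $\psi$ denote a smooth function, on $\mathbb R^m$ or on $\mathbb R^{1+m}$, with $\psi(0)=0$, $0<\psi\le1$ elsewhere, and $\psi=1$ outside the unit ball. Given $y_0$ and $\varepsilon>0$, consider
$$w(t,y)=g(y_0)-\varepsilon-2\|g\|\,\psi\big((y-y_0)/r\big)-C(T-t).$$
For small $r$ we have $w(T,\cdot)\le g$. For large $C$ we have $(\partial_t+\mathscr L_a)w\ge0$ everywhere, by Lemma 2.1(iii) when $|y-y_0|\le r$ and by Lemma 2.1(i) otherwise. Thus $w\in\mathcal S$, which proves $\underline v(T,\cdot)\ge g$.

Suppose that $\underline v$ is not a supersolution. Then some $\varphi\in\mathcal T$ satisfies $\varphi\le\underline v$, with equality at a point $z_0=(t_0,y_0)$ with $t_0<T$ at which $\partial_t\varphi+\inf_a\mathscr L_a\varphi>0$. Subtract $(\|\varphi\|+\|g\|+1)\psi((z-z_0)/R)$ from $\varphi$. For large $R$ this preserves the strict inequality, by Lemma 2.1(iii). We may therefore assume that $\varphi<\underline v$ off $z_0$, and that $\varphi+1\le-\|g\|$ for $|z-z_0|\ge R$.

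By Lemma 2.1(iv), there is an open ball $O$ around $z_0$, not meeting $\{t=T\}$, on which $(\partial_t+\mathscr L_a)\varphi\ge0$ for all $a$. Covering the compact set $\{z\in Q\setminus O:|z-z_0|\le R\}$, we find $\varepsilon\in(0,1)$ and $w\in\mathcal S$ such that $w\ge\varphi+\varepsilon$ on $Q\setminus O$.

For a controlled process $Y$, set $Z^1_s=w(s,Y_s)$ and $Z^2_s=\varphi(s,Y_s)+\varepsilon$. The Meyer–Tanaka formula [14, Chapter IV] gives
$$d(Z^1\vee Z^2)=\mathbf 1_{\{Z^2_-\le Z^1_-\}}\,dZ^1+\mathbf 1_{\{Z^2_->Z^1_-\}}\,dZ^2+dI,$$
where $I$ is nondecreasing. On $\{Z^2_->Z^1_-\}$ we have $(s,Y_{s-})\in O$, so the drift of $Z^2$ is nonnegative there. Hence $Z^1\vee Z^2$ is the sum of a local martingale and a nondecreasing process. Being bounded, it is a submartingale. Therefore $w\vee(\varphi+\varepsilon)\in\mathcal S$. This function exceeds $\underline v$ at $z_0$, a contradiction. □

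**5. The uniqueness of the viscosity solution.** We use Jensen's method [10], as presented in [4, Appendix], with global maxima in place of local ones. As in [6], the two generators are then compared through a coupling. We include a proof of the version of Jensen's lemma that we need.

LEMMA 5.1. *Let $\Psi:\mathbb R^n\to\mathbb R$ be locally semiconvex, with a global maximum at $\zeta_0$, and let $\varepsilon>0$. Let $\Gamma$ be the set of points $\zeta$ that maximize $\Psi-\varepsilon|\cdot-\bar\zeta|^2$ over $\mathbb R^n$ for some $\bar\zeta$ with $|\bar\zeta-\zeta_0|\le1$. Then $\Gamma$ has positive measure. Every such pair satisfies $|\zeta-\bar\zeta|\le1$ and $\Psi(\zeta)\ge\Psi(\zeta_0)-\varepsilon$.*

PROOF. A maximizer exists for each $\bar\zeta$, and comparison with $\zeta_0$ gives the two inequalities. Hence $\Gamma$ is compact. At $\zeta\in\Gamma$ the function $\Psi$ lies between two tangent paraboloids, so it is differentiable, and $\bar\zeta=\zeta-\nabla\Psi(\zeta)/(2\varepsilon)$.

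For $\zeta_1,\zeta_2\in\Gamma$ and $|h|=|\zeta_2-\zeta_1|$, these paraboloids give
$$\Psi(\zeta_2)+\nabla\Psi(\zeta_2)\cdot h-C|h|^2\le\Psi(\zeta_2+h)\le\Psi(\zeta_1)+\nabla\Psi(\zeta_1)\cdot(\zeta_2+h-\zeta_1)+4\varepsilon|h|^2$$
and
$$\Psi(\zeta_2)\ge\Psi(\zeta_1)+\nabla\Psi(\zeta_1)\cdot(\zeta_2-\zeta_1)-C|h|^2.$$
It follows that $\nabla\Psi$ is Lipschitz on $\Gamma$. Thus a Lipschitz image of $\Gamma$ contains a ball, and $\Gamma$ is not a null set. □

THEOREM 5.2 (Comparison principle). *Assume* (A1) *and* (A2). *If $v$ is a subsolution, $w$ is a supersolution and $v(T,\cdot)\le w(T,\cdot)$, then $v\le w$ on $Q$.*

PROOF. For $x',y'\in\mathbb R^m$ and $a\in A$, define an operator on functions of $(x,y)\in\mathbb R^{2m}$ by
$$\widehat{\mathscr L}_a^{x',y'}=\big(b(x',a),b(y',a)\big)\cdot\nabla+\sum_i\Delta_{u^i,(\sigma^i(x',a),\sigma^i(y',a))}.$$
Let $q(x,y)=1+|x|^2+|y|^2$. By linear growth and Lemma 2.1(iii), there is $C_0\ge0$ such that $\widehat{\mathscr L}_a^{x',y'}q(x,y)\le C_0q(x,y)$ whenever $|x-x'|+|y-y'|\le1$. Put $\lambda=C_0+2$. For $\alpha,\beta,\eta\in(0,1)$, define
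$$\varphi(t,x,y)=\alpha\Theta_\eta(x-y)+e^{\lambda(T-t)}\big(\alpha+\beta q(x,y)\big)\ge0.$$
If $|x-x'|+|y-y'|\le\eta$, then $|x'-y'|\le2r_\eta(x-y)$. So (A1) and Lemma 2.2 give
$$\big(\partial_t+\widehat{\mathscr L}^{x',y'}_a\big)\varphi(t,x,y)\le-\alpha\qquad\text{for all }t\le T,\ a\in A. \tag{5.1}$$

We claim that $\Psi(t,x,y)=v(t,x)-w(t,y)-\varphi(t,x,y)$ attains its maximum $M$ over $[0,T]\times\mathbb R^{2m}$ at a point with $t=T$. Suppose that it does not. On $\mathbb R^{1+m}$ define
$$v^\varepsilon(z)=\max_{z'\in Q}\Big\{v(z')-\frac{|z-z'|^2}{2\varepsilon}\Big\},\qquad w_\varepsilon(z)=\min_{z'\in Q}\Big\{w(z')+\frac{|z-z'|^2}{2\varepsilon}\Big\}.$$
The functions $v^\varepsilon$ and $-w_\varepsilon$ are semiconvex, and they are bounded and Lipschitz on bounded time strips. The function $\Psi_\varepsilon=v^\varepsilon(t,x)-w_\varepsilon(t,y)-\varphi$ is locally semiconvex on $\mathbb R^{1+2m}$ and tends to $-\infty$ at infinity. Its maximum is at least $M$.

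By Lemma 5.1 and Alexandrov's theorem [4, Theorem A.2], there are points $\zeta=(t,x,y)$ and $\bar\zeta$ with the following properties:

- $\zeta$ is a global maximum of $\Psi_\varepsilon-\varepsilon|\cdot-\bar\zeta|^2$;
- $|\zeta-\bar\zeta|\le1$ and $\Psi_\varepsilon(\zeta)\ge M-\varepsilon$;
- $v^\varepsilon$ and $w_\varepsilon$ have second-order expansions at $(t,x)$ and $(t,y)$, respectively.

Let $(t',x')$ and $(t'',y')$ realize $v^\varepsilon(t,x)$ and $w_\varepsilon(t,y)$. Then
$$M-\varepsilon\le v(t',x')-w(t'',y')-\varphi(\zeta)-\frac{|(t,x)-(t',x')|^2+|(t,y)-(t'',y')|^2}{2\varepsilon}.$$
Hence the two distances are $O(\sqrt\varepsilon)$, and $\zeta$ stays bounded as $\varepsilon\to0$. By semicontinuity, every limit point of $\zeta$ maximizes $\Psi$. For small $\varepsilon$ we therefore have $t,t',t''<T$ and $|x-x'|+|y-y'|\le\eta$.

The translate $v^\varepsilon(\cdot+(t,x)-(t',x'))$, plus a constant, lies above $v$ on $Q$ and touches it at $(t',x')$. In the same way, a translate of $w_\varepsilon$ touches $w$ from below at $(t'',y')$. Apply Lemma 4.2 to both and subtract. With $G(t,x,y)=v^\varepsilon(t,x)-w_\varepsilon(t,y)$, we obtain
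$$0\le\partial_tG(\zeta)+\sup_a\widehat{\mathscr L}^{x',y'}_aG(\zeta).$$
Now $G-\varphi-\varepsilon|\cdot-\bar\zeta|^2$ has a global maximum at $\zeta$. By Lemma 2.1(i), (iii) and (5.1), the right-hand side is at most $-\alpha+O(\varepsilon)$. This contradiction proves the claim.

Taking $x=y$, we deduce that
$$v(t,x)-w(t,x)-e^{\lambda T}\big(\alpha+\beta q(x,x)\big)\le\max\Psi(T,\cdot,\cdot).$$
Let $\eta\to0$ with $\alpha,\beta$ fixed. The maximizers $(x_\eta,y_\eta)$ on the right stay bounded, and so does $\Theta_\eta(x_\eta-y_\eta)$. Thus $x_\eta-y_\eta\to0$ by Lemma 2.2(i). By semicontinuity, the upper limit of the right-hand side is at most $\sup(v-w)(T,\cdot)\le0$. Finally let $\alpha,\beta\to0$. □

We can now state the main results.

THEOREM 5.3. *Let $m,d\ge1$, let $\Pi$ and $U$ be arbitrary nonempty Borel sets, and assume* (A1) *and* (A2). *Then $V=V^{\rm s}$, this function is continuous, and it is the unique viscosity solution of* (4.1).

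PROOF. Propositions 4.3 and 4.4 give $\underline v\le V\le V^{\rm s}\le\bar v$, and Theorem 5.2 gives $\bar v\le\underline v$. The four functions therefore coincide and form a viscosity solution. Uniqueness follows from Theorem 5.2. □

In particular, [3, Theorem 6.2] holds without (H3). Moreover, the value does not depend on the probability space or on which solutions of the structure equation are admitted, provided the simple controls are.

THEOREM 5.4. *Let $T$, $\Pi$, $U$, $\omega_b$ and $\omega_\sigma$ be given, and suppose that* (A2) *fails.*

(i) *If $u_*>0$ and $m\ge1$, there are bounded, uniformly continuous data satisfying* (A1) *for which* (4.1) *has infinitely many viscosity solutions. If $\int_0^1dr/\omega_\sigma(r)<\infty$, one can take $b=0$.*

(ii) *If $u_*=0$ and $m\ge2$, there are bounded coefficients satisfying* (A1), *independent of the control, for which the comparison principle fails.*

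(iii) *If some $u\in U$ has a zero coordinate, $m\ge2$ and $\int_0^1r\,dr/\omega_\sigma(r)^2<\infty$, there are bounded data satisfying* (A1), *with $b=0$, for which* (4.1) *has two distinct viscosity solutions.*

The proof is given in the Appendix. Recall that viscosity solutions are, by definition, bounded and continuous.

COROLLARY 5.5. *Let $U$ be compact, let $m\ge2$, and let $\omega$ be a modulus. Consider all data satisfying* (A1) *with $\omega_b=\omega_\sigma=\omega$. The following are equivalent:*

(a) *condition* (1.3) *holds;*

(b) *the comparison principle holds for all such data;*

(c) *equation* (4.1) *has at most one viscosity solution for all such data;*

(d) *the same is true for all such data with $b=0$.*

PROOF. Theorem 5.2 gives (a)⇒(b), and (b)⇒(c)⇒(d) is clear. Since $U$ is compact, $u_*$ is attained. So (d)⇒(a) follows from Theorem 5.4(i) and (iii). □

REMARK 5.6. When $u_*=0$ and $m=1$, we do not claim that (A2) is necessary; for diffusions on the line, pathwise uniqueness holds under a weaker condition [17]. In Theorem 5.4(iii), the coefficient depends on the control through $\mathbf 1_{\{u^i=0\}}$. It is thus continuous in the control when $0$ is isolated among the values of $u^i$, as under (H3), but in general it is only Borel. The example in (ii) has no such restriction.

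## APPENDIX: COUNTEREXAMPLES

We prove Theorem 5.4. Coordinates with zero coefficients can be added freely, so we work in the smallest state dimension and use only the column $\sigma^1$. We relabel the coordinates of $u$ so that $\inf_U|u^1|=u_*$, and in (iii) so that $u^1=0$ for some $u\in U$.

Replacing a modulus $\omega$ by $(\varepsilon\omega)\wedge1$ does not affect the convergence of our integrals. We may therefore assume that the moduli are at most $1$, and it suffices to check (A1) up to constant factors. For vectors $y,y'$ and numbers $R\ge|y|$, $R'\ge|y'|$, we have, with $0/0=0$,

$$\Big|\omega(R)\frac yR-\omega(R')\frac{y'}{R'}\Big|\le3\omega(\ell),\qquad\ell=|y-y'|+|R-R'|. \tag{A.1}$$

Indeed, if $R\ge R'>0$, then $|y/R-y'/R'|\le\min(2,\ell/R)$ and $\omega(R)\min(2,\ell/R)\le2\omega(\ell)$, while $\omega(R)-\omega(R')\le\omega(\ell)$. The case $R'=0$ is clear.

LEMMA A.1. *Let $k\ge0$ be nonincreasing on $(0,\infty)$ and integrable near $0$. There is a compact null set $K$ with $\{0,1\}\subset K\subset[0,1]$ and $\int_{-1}^2k(\operatorname{dist}(h,K))\,dh<\infty$. There is also a continuous nondecreasing function $c:\mathbb R\to[0,1]$ that is locally constant off $K$, with $c(0)=0$ and $c>0$ on $(0,\infty)$.*

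PROOF. Let $\ell_0=1$, and choose $0<\ell_n\le\ell_{n-1}/3$ with $\int_0^{\ell_n}k\le4^{-n}$. Take the symmetric Cantor set whose $n$th generation consists of $2^n$ intervals of length $\ell_n$, and let $c$ be its Cantor function. The gaps opened in the $n$th generation contribute at most $2^{n+1}\int_0^{\ell_n}k$ to the integral, and this is summable. □

LEMMA A.2. *Suppose that $\mathscr L_a=\theta(a)\mathscr L$, where $0\le\theta\le1$ and $\sup\theta=1$. Then every viscosity solution $v$ of $-\partial_tv-\mathscr Lv=0$, $v(T,\cdot)=g$, that is nondecreasing in $t$ solves* (4.1).

PROOF. The supersolution property holds because $\inf_a\theta(a)\mathscr L\varphi\le\mathscr L\varphi$. If $\varphi$ touches $v$ from above, then both $\partial_t\varphi\ge0$ and $\partial_t\varphi+\mathscr L\varphi\ge0$. Hence $\partial_t\varphi+\theta\mathscr L\varphi\ge0$ for all $\theta\in[0,1]$. □

PROOF OF THEOREM 5.4(i). Take $K$ and $c$ from Lemma A.1 with $k=1/(\omega_b+\omega_\sigma/u_*)$. Let $\delta(y)=\operatorname{dist}(y,K)\wedge1$ for $y\le1$, and $\delta(y)=0$ for $y\ge1$. Set
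$$\theta(a)=(u_*/u^1)^2,\qquad j=u_*\omega_\sigma(\delta),\qquad b=\theta\,\omega_b(\delta),\qquad\sigma^1=-j/u^1,\qquad g(y)=-(y^+\wedge1)^2.$$
These data satisfy (A1), and $\mathscr L_a=\theta(a)\mathscr L$ with
$$\mathscr L\varphi=q\varphi'+u_*^{-2}\big(\varphi(y-j)-\varphi(y)\big),\qquad q=\omega_b(\delta)+\omega_\sigma(\delta)/u_*.$$

For $n\ge1$, the function $H_n(y)=\int_0^ydr/q(r)+nc(y)$ is an increasing homeomorphism from $(-\infty,1]$ onto $(-\infty,H_n(1)]$. Define a continuous, order-preserving semiflow by
$$\Phi^n_s(y)=H_n^{-1}\big((H_n(y)+s)\wedge H_n(1)\big)\quad(y\le1),\qquad\Phi^n_s(y)=y\quad(y\ge1).$$
Its trajectories solve $\dot y=q(y)$. This is clear off $K$. At a point of $K$ their derivative vanishes, because $|y-y'|\le|H_n(y)-H_n(y')|\max_{[y,y']}q$.

Let $Y$ follow $\Phi^n$ and jump from $y$ to $y-j(y)$ at the times of a Poisson process of rate $u_*^{-2}$. The function $v_n(t,y)=E_y[g(Y_{T-t})]$ is continuous, since $\Phi^n$ and $j$ are. By the Markov property and Dynkin's formula, it is a viscosity solution of $-\partial_tv-\mathscr Lv=0$.

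From $y>1$ the process does not move. From $y\le1$ it is a submartingale with values in $(-\infty,1]$, where $g$ is concave and nonincreasing. Hence $v_n$ is nondecreasing in $t$, and it solves (4.1) by Lemma A.2.

Starting from $0$, we have $Y_T\le\Phi_T^n(0)$, with equality if there is no jump. Thus
$$-\Phi^n_T(0)^2\le v_n(0,0)\le-e^{-T/u_*^2}\,\Phi^n_T(0)^2<0.$$
Since $nc(\Phi_T^n(0))\le T$, we have $\Phi^n_T(0)\to0$. So infinitely many of the $v_n$ are distinct. If $1/\omega_\sigma$ is integrable near $0$, the same proof works with $\omega_b$ replaced by $0$. □

PROOF OF THEOREM 5.4(ii). On $\mathbb R^2$ take
$$b(y)=\omega_b(|y|)\frac y{|y|},\qquad\sigma^1(y)=\omega_\sigma(|y|)\frac{y^\perp}{|y|},$$
which are admissible by (A.1). Put $q(r)=\omega_b(r)+\omega_\sigma(r)^2/(2r)$ and $H(r)=\int_0^rds/q(s)<\infty$. Define
$$v(t,y)=\mathbf 1_{\{y=0\}},\qquad w(t,y)=\exp\big(t-T-H(|y|)\big).$$
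Then $v\le w$ at time $T$, but $v(0,0)>w(0,0)$.

If $\varphi$ touches $v$ from above at $(t,y)$, then $\partial_t\varphi\ge0$. Also $\mathscr L_a\varphi\ge0$, since either the coefficients vanish at $y$ or $\varphi(t,\cdot)$ has a global minimum there. So $v$ is a subsolution.

Since $rq(r)$ is nondecreasing and tends to $0$ with $r$, we have $H(r)/r^2\ge1/(2rq(r))\to\infty$. Hence no test function touches $w$ from below at $y=0$. Suppose that $\varphi$ touches $w$ from below at $y\ne0$, and let $r=|y|$. Then $\partial_t\varphi\le w$ and $\partial_r\varphi=-w/q(r)$. Differentiating twice along the circle through $y$ gives $\langle D^2\varphi\,\sigma^1,\sigma^1\rangle\le\omega_\sigma(r)^2\partial_r\varphi/r$. Letting $u^1\to0$ in $U$, we get
$$\partial_t\varphi+\inf_a\mathscr L_a\varphi\le w+q(r)\,\partial_r\varphi=0.$$
So $w$ is a supersolution. □

PROOF OF THEOREM 5.4(iii). Write $\omega=\omega_\sigma$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\varepsilon\le1$ put
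$$f_\varepsilon(r)=\frac{\chi(r/\varepsilon)}{\omega(r)^2},\qquad k_\varepsilon(r)=\int_r^\infty f_\varepsilon,\qquad G_\varepsilon(r)=2\int_0^rk_\varepsilon.$$
By hypothesis, $G_\varepsilon(\infty)=2\int_0^\infty rf_\varepsilon(r)\,dr$ is finite and tends to $0$ with $\varepsilon$. Take $K$ and $c$ from Lemma A.1 with $k(r)=k_1(r/4)$, and let $\delta=\frac12(\operatorname{dist}(\cdot,K)\wedge1)$. By dominated convergence,
$$e(\varepsilon)\triangleq G_\varepsilon(\infty)+8\int_{\mathbb R}k_\varepsilon(\delta(h)/2)\,dh\longrightarrow0\qquad\text{as }\varepsilon\to0. \tag{A.2}$$
Here the integrand vanishes outside $[-1,2]$ once $\varepsilon\le1/8$.

*Step 1: the equation and a first solution.* Since $\delta$ is $\frac12$-Lipschitz, for each $y=(x,z)\in\mathbb R^2$ the relations
$$h=z+R,\qquad R=\sqrt{x^2+\delta(h)^2} \tag{A.3}$$
have a unique solution, and $h(y)$, $R(y)$ are Lipschitz functions of $y$. Define
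$$\Sigma(y)=\omega(R)\,(1,-x/R),\qquad\mathscr L\varphi=\tfrac12\langle D^2\varphi\,\Sigma,\Sigma\rangle,\qquad g=-c\circ h.$$
Take $b=0$ and $\sigma^1(y,a)=\mathbf 1_{\{u^1=0\}}\Sigma(y)$. By (A.1), these data are admissible. By Lemma A.2, it suffices to find two solutions of $-\partial_tv-\mathscr Lv=0$ with terminal value $g$ that are nondecreasing in $t$.

The first is $v(t,y)=g(y)$. To see this, consider three cases. If $h(y)\notin K$, then $g$ is constant near $y$. If $h(y)\in K$ and $x=0$, then $\Sigma(y)=0$. If $h(y)\in K$ and $x\ne0$, then $\Sigma(y)$ is parallel to $(1,-\operatorname{sgn}x)$, and $h=z+|x|$ is constant on a segment through $y$ in that direction. In each case, test functions from above satisfy $\mathscr L\varphi\ge0$, and those from below satisfy $\mathscr L\varphi\le0$.

*Step 2: regularized dynamics.* By mollification, choose smooth functions $\delta_n$ with $\delta+1/n\le\delta_n\le\delta+2/n$ and $|\delta_n'|\le\frac12$. Define $h_n,R_n,\Sigma_n,g_n$ as above, with $\delta_n$ in place of $\delta$. The functions $h_n,R_n$ are smooth and Lipschitz uniformly in $n$, and they lie within $4/n$ of $h,R$. Hence $\Sigma_n\to\Sigma$ and $g_n\to g$ uniformly. For fixed $n$, the functions $\psi_n=x/R_n$ and $\Sigma_n$ are Lipschitz, and $|\psi_n|\le1$.

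Let $B$ be a real Brownian motion, and solve
$$dx_s=dB_s,\qquad dz_s=-\psi_n(x_s,z_s)\,dB_s$$
from $y$. Write $h_s,R_s,\psi_s$ for $h_n,R_n,\psi_n$ along this process. Differentiating (A.3) shows that the derivative of $h_n$ in the direction $(1,-\psi_n)$ vanishes. So $h_s$ has no martingale part. Itô's formula applied to (A.3) now gives
$$dR_s=dh_s+\psi_s\,dB_s,\qquad\Big(1-\frac{\delta_n\delta_n'(h_s)}{R_s}\Big)dh_s=\frac{\delta_n(h_s)^2}{2R_s^3}\,ds.$$
Since $\delta_n(h_s)^2=R_s^2(1-\psi_s^2)$, it follows that $h_s$ is increasing and
$$(1-\psi_s^2)\,ds\le3R_s\,dh_s. \tag{A.4}$$

Next,
$$dG_\varepsilon(R_s)=2k_\varepsilon(R_s)(dh_s+\psi_s\,dB_s)-f_\varepsilon(R_s)\psi_s^2\,ds,$$
so that
$$E\int_0^\infty f_\varepsilon(R_s)\psi_s^2\,ds\le G_\varepsilon(\infty)+2E\int_0^\infty k_\varepsilon(R_s)\,dh_s.$$
Because $f_\varepsilon$ is nonincreasing, $Rf_\varepsilon(R)\le2k_\varepsilon(R/2)$. Thus (A.4) gives
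$$f_\varepsilon(R_s)(1-\psi_s^2)\,ds\le6k_\varepsilon(R_s/2)\,dh_s.$$
Add these two estimates, and use $R_s\ge\delta(h_s)$ and the monotonicity of $h_s$. We obtain, for every $n$ and every starting point,
$$E\int_0^\infty f_\varepsilon(R_s)\,ds\le e(\varepsilon). \tag{A.5}$$

Introduce the clock $\Lambda_s=\int_0^s\omega(R_r)^{-2}\,dr$ and its inverse $\gamma$. Since $\omega\le1$, the function $\gamma$ is 1-Lipschitz. By (A.5),
$$E\Lambda_s\le e(\varepsilon)+s/\omega(\varepsilon)^2, \tag{A.6}$$
so $\Lambda_s\to0$ in probability as $s\to0$, uniformly in $n$ and $y$.

The process $(x,z)_{\gamma(\cdot)}$ is the diffusion with Lipschitz coefficient $\Sigma_n$. Therefore
$$v_n(t,y)=-E\big[c(h_{\gamma(T-t)})\big]$$
is a viscosity solution of $-\partial_tv-\frac12\langle D^2v\,\Sigma_n,\Sigma_n\rangle=0$ with terminal value $g_n$. It is nondecreasing in $t$, because $h_s$ increases.

*Step 3: equicontinuity.* Take $(t,y)$ and $(t',y')$ in $Q$, with $y=(x,z)$ and $y'=(x',z')$. In this step, $o(1)$ denotes a random variable that tends to $0$ in probability, uniformly in $n$, as the distance between these two points tends to $0$.

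Start the process from $y$, and let $\tau$ be the first time that $x_s=x'$. Then $\tau$, $z_\tau-z$ and $\Lambda_\tau$ are all $o(1)$. Start a second, primed process from $y'$, driven by $B_{\tau+\cdot}-B_\tau$. Then $x_{\tau+s}=x'_s$ for all $s$, so $z_{\tau+s}$ and $z'_s$ solve the same scalar equation with a Lipschitz coefficient. Their difference is therefore a martingale of constant sign. The maximal inequality, applied conditionally at time $\tau$, gives $\sup_s|z_{\tau+s}-z'_s|=o(1)$. The same then holds for the differences of $R$ and of $h$.

The function $\omega^{-2}-f_\varepsilon$ is Lipschitz, say with constant $L_\varepsilon$. Hence
$$\sup_{s\le T}|\Lambda_{\tau+s}-\Lambda'_s|\le\Lambda_\tau+\int_0^\infty\big(f_\varepsilon(R_s)+f_\varepsilon(R'_s)\big)\,ds+TL_\varepsilon\sup_s|R_{\tau+s}-R'_s|.$$
By (A.5) and (A.2), the left-hand side is $o(1)$. Evaluate it at $s=\gamma'(T-t')\le T$, where $\gamma'$ is the inverse of $\Lambda'$, and apply the 1-Lipschitz map $\gamma$. This gives
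$$\gamma(T-t)=\tau+\gamma'(T-t')+o(1).$$

The processes $x_s$ and $z_s$ are continuous martingales whose brackets grow at most at unit rate. So the paths of $h_s$ are equicontinuous in probability on bounded intervals, uniformly in $n$ and $y$. Consequently $h_{\gamma(T-t)}-h'_{\gamma'(T-t')}=o(1)$. Since $c$ is bounded and uniformly continuous, the functions $v_n$ are equicontinuous.

A subsequence of $(v_n)$ thus converges locally uniformly to a bounded continuous function $v$, which is nondecreasing in $t$. By the stability of viscosity solutions [4, Section 6], $v$ solves $-\partial_tv-\mathscr Lv=0$ with terminal value $g$.

*Step 4: the two solutions differ.* Start from $y=0$, where $g(0)=0$. By (A.3), $h_s\ge z_s+|B_s|$. The right-hand side has mean $E|B_1|\sqrt s>\frac23\sqrt s$ and second moment at most $4s$. By the Cauchy–Schwarz inequality, there is a universal constant $p>0$ such that $P(h_s>\sqrt s/3)\ge2p$ for all $s>0$ and all $n$.

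Using (A.6), fix $s>0$ such that $P(\Lambda_s>T)\le p$ for all $n$. On $\{\Lambda_s\le T\}$ we have $h_{\gamma(T)}\ge h_s$. Therefore $v_n(0,0)\le-p\,c(\sqrt s/3)$ for all $n$, and in the limit
$$v(0,0)\le-p\,c(\sqrt s/3)<0=g(0).$$
Thus $v$ and $g$ are distinct viscosity solutions of (4.1). □
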